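\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem*{lemma*}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\coker}{\operatorname{coker}}
\renewcommand{\phi}{\varphi}

\title{Isometric deformations of wave fronts and simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
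Generic real analytic cuspidal edges in Euclidean $3$-space have infinitely many independent isometric deformations. We ask which other singularities of wave fronts share this property, and find that the answer is Arnold's list $A_k$, $D_k$, $E_6$, $E_7$, $E_8$. A very general front whose support function has a given isolated singularity has infinitely many independent formal isometric deformations if and only if the singularity is simple. Otherwise it has only finitely many, and from multiplicity five on it is rigid. The same dichotomy holds at flat points of regular surfaces. For types $D$ and $E$ we also construct non-congruent isometric pairs of real analytic surfaces having contact of any order with the given one.
\end{abstract}
\maketitle

\section*{Introduction}

Let $f:(\R^2,0)\to(\R^3,0)$ be a real analytic wave front whose Gauss map is a local diffeomorphism. For a cuspidal edge, this assumption means that the limiting normal curvature does not vanish. Naokawa, Umehara and Yamada \cite{NUY} proved that such a cuspidal edge has isometric deformations depending on arbitrary functions, refining Kossowski's realization theorem \cite{K}. With Honda \cite{HNUY2}, they extended this to swallowtails and other non-degenerate singular points. These results rest on the Cauchy--Kovalevskaya theorem, which needs a non-characteristic direction. At a point where $df=0$ the Gauss map of a front is automatically regular, but every direction is characteristic. Invariants of the simplest such points, of type $D_4^{\pm}$, were computed by Saji \cite{S1,S2}. We know of no result on their isometric deformations.

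The same difficulty occurs at flat points of regular surfaces. There Efimov \cite{E} discovered analytic surfaces which cannot be bent in any neighborhood of the point, for instance $z=x^9+\lambda x^7y^2+y^9$ with $\lambda$ transcendental. Later work on flat points is surveyed in \cite{Sab}; see also \cite{M,LM}. The purpose of this paper is to locate the border between flexibility and rigidity in both problems, among all isolated singularities.

After a rigid motion and a change of parameters, $P:=(x,y,1)$ is normal to $f$ at $(x,y)$. The \emph{support function} $h:=f\cdot P$ then has a critical point at the origin, and $f$ is equal to
\[
 f_h:=(h_x,\ h_y,\ h-xh_x-yh_y).
\]
We treat the front $f_h$ together with the graph
\[
 g_h:=(x,\ y,\ h).
\]
The \emph{type} of either surface is the right equivalence class of $h$. For example, cuspidal edges are of type $A_2$ and swallowtails are of type $A_3$. The $2$-jet of $h$ vanishes if and only if $df_h(0)=0$, and if and only if $g_h$ has a flat point. The \emph{simple} types \cite{A} are those of the complex normal forms
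\begin{gather*}
 A_k:\ x^2+y^{k+1}\ \ (k\ge1),\qquad D_k:\ x^2y+y^{k-1}\ \ (k\ge4),\\
 E_6:\ x^3+y^4,\qquad E_7:\ x^3+xy^3,\qquad E_8:\ x^3+y^5 .
\end{gather*}

Fix a real analytic germ $h_0$ with $h_0(0)=0$ and $dh_0(0)=0$, of finite Milnor number. Let $K_0$ be the countable field generated by its Taylor coefficients. The germs of the same type are $h=h_0\circ\phi$, where $\phi$ is an analytic diffeomorphism germ of $(\R^2,0)$. We call $h$ \emph{very general} if the Taylor coefficients of $\phi$ of positive degree are algebraically independent over $K_0$. This excludes only countably many algebraic hypersurfaces in the spaces of jets of $\phi$. Some condition of this kind is needed, since the special surfaces $z=x^p\pm y^q$ have infinitely many infinitesimal bendings for all $p,q$ (cf.\ \cite{LM}).

Let $F$ be $f_h$ or $g_h$. A \emph{formal isometric deformation} of $F$ with parameters $t=(t_1,\dots,t_\ell)$ is a series $F_t\in\R[[x,y,t]]^3$ which has a unit normal field $\nu_t\in\R[[x,y,t]]^3$ and satisfies
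\[
 F_0=F,\qquad dF_t\cdot dF_t=dF\cdot dF .
\]
A real analytic family of fronts or immersions with the same first fundamental form is an example. The formal setting was introduced for cross caps in \cite{HNUY1}. An \emph{infinitesimal bending} is a series $v\in\R[[x,y]]^3$ such that $dv=\rho\times dF$ for some $\rho\in\R[[x,y]]^3$. We denote by $\B(F)$ the space of infinitesimal bendings modulo infinitesimal rigid motions. Our main result is the following:

\begin{introthm}\label{thm:A}
Let $h$ be very general of type $h_0$, and let $F$ be $f_h$ or $g_h$.
\begin{enumerate}
\item Suppose that $h_0$ is simple. Then for all $\ell$ and $N$ there is an $\ell$-parameter formal isometric deformation of $F$ which keeps the $N$-jet of $F$ fixed, and whose $\ell$ velocities are linearly independent in $\B(F)$.
\item Suppose that $h_0$ is not simple. Then $\B(F)$ is finite dimensional. Moreover, there is an $N$ such that every one-parameter formal or real analytic isometric deformation keeping the $N$-jet of $F$ fixed is constant.
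\end{enumerate}
\end{introthm}

Thus the property found for cuspidal edges in \cite{NUY} characterizes the simple singularities. At a very general non-simple point, the first fundamental form and finitely many extrinsic invariants control the whole germ along any deformation. Finite dimensionality cannot always be improved to rigidity (Proposition~\ref{prop:X9}), but it often can:

\begin{introcor}\label{cor:B}
Suppose that the $3$-jet of $h_0$ vanishes and that its quartic part is divisible by the cube of a linear form. This includes every $h_0$ of multiplicity at least five. If $h$ is very general, then every one-parameter formal or real analytic isometric deformation of $f_h$ or $g_h$ consists of rigid motions.
\end{introcor}

For types $D$ and $E$, we do not prove that the deformations in Theorem~\ref{thm:A}~(1) can be chosen to converge, and we leave this as an open problem. We do obtain convergent isometric pairs:

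\begin{introthm}\label{thm:C}
Let $h$ be very general of type $D_k$, $E_6$, $E_7$ or $E_8$, and let $F$ be $f_h$ $($resp.\ $g_h)$. For every $N$ there are two real analytic fronts $($resp.\ immersions$)$ $F^+$ and $F^-$ which have the same $N$-jet as $F$, which have the same first fundamental form as each other, and which are not congruent, even after a change of parameters.
\end{introthm}

The origin of Arnold's list here is a count of degrees. If $x$, $y$ and $h$ have weights $p$, $q$ and $d$, then the equation of infinitesimal bendings shifts degrees by $d-2(p+q)$. A quasi-homogeneous isolated singularity is simple exactly when this number is negative. The count is not a proof, because the leading part of the equation may have both an infinite dimensional kernel and an infinite dimensional cokernel. We deal with this by two explicit models in the simple case, and by the theory of holonomic systems in the non-simple case. The use of transcendental coefficients comes from Efimov \cite{E}. The principle that infinitesimal flexes of a generic configuration are integrable comes from the theory of frameworks \cite{AR}.

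\section{Preliminaries}

We write $R$ for the ring of formal power series in $x,y$, over $\R$ unless another field is specified, and $\m$ for its maximal ideal. Set
\begin{equation}\label{eq:T}
 T_h\psi:=h_{xx}\psi_{yy}-2h_{xy}\psi_{xy}+h_{yy}\psi_{xx},\qquad
 \Delta_h:=h_{xx}h_{yy}-h_{xy}^2 .
\end{equation}
Then $T_h\psi=T_\psi h$ and $T_hh=2\Delta_h$. The operator $T_h$ is formally self-adjoint, with symbol
\[
 s_h(\xi,\eta):=h_{xx}\eta^2-2h_{xy}\xi\eta+h_{yy}\xi^2 .
\]
A linear change of $(x,y)$ multiplies $T_h\psi$ by a non-zero constant. Writing $T_{a,b}$ for $T_{x^ay^b}$, we have
\begin{equation}\label{eq:mon}
\begin{aligned}
 T_{a,b}(x^iy^j)&=c_{a,b}(i,j)\,x^{i+a-2}y^{j+b-2},\\
 c_{a,b}(i,j)&:=a(a-1)j(j-1)-2abij+b(b-1)i(i-1).
\end{aligned}
\end{equation}
Given positive integer weights $(p,q)$ for $(x,y)$, let $\F^n\subset R$ consist of the series of weighted order at least $n$. Then
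\begin{equation}\label{eq:shift}
 T_h(\F^n)\subset\F^{\,n+d-2(p+q)}\qquad\text{if } h\in\F^d .
\end{equation}

We recall the beginning of Arnold's classification (cf.\ \cite{A}, \cite[\S\S11--16]{AGV}):

\begin{fact}\label{fact:arnold}
Let $h\in\m^2$ have finite Milnor number.
\begin{enumerate}
\item If $h\notin\m^3$, then $h$ is of type $A_k$.
\item If $h\in\m^3$ and its cubic part is not a cube, then $h$ is of type $D_k$. It is of type $D_4$ if the cubic has distinct roots. If the cubic is $x^2y$, it is of type $D_5$ exactly when $y^4$ occurs in $h$.
\item If $h\in\m^3$ has cubic part $x^3$, then $h$ is of type $E_6$, $E_7$ or $E_8$ according as $y^4$, $xy^3$ or $y^5$ is the first of these three monomials to occur in $h$.
\end{enumerate}
In all other cases $h$ is not simple. Adding terms of higher weighted degree to a simple normal form does not change its type.
\end{fact}

From now on $h\in\m^2$ is real analytic with finite Milnor number, and $F$ is $f_h$ or $g_h$. We set $\boldsymbol n:=P$ in the first case and $\boldsymbol n:=(-h_x,-h_y,1)$ in the second, and $\nu:=\boldsymbol n/|\boldsymbol n|$. The derivative of $h\mapsto F$ in the direction $w$ is denoted by $F'_w$. It is $f_w$ or $(0,0,w)$, and in both cases $F'_w\cdot\boldsymbol n=w$.

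\begin{lemma}\label{lem:prim}
We have $\Delta_h\neq0$, and $h_{xx},h_{xy},h_{yy}$ have no common non-unit factor in $R$.
\end{lemma}
\begin{proof}
The map $(h_x,h_y)$ is finite, so its Jacobian $\Delta_h$ is not zero. A common factor would vanish on a complex formal curve through the origin. Both $h_x$ and $h_y$ would then vanish on this curve, which contradicts finiteness.
\end{proof}

In particular $F_x,F_y,\nu$ form a basis over the fraction field of $R$, so an infinitesimal bending $v$ determines its rotation field $\rho$.

\begin{lemma}\label{lem:bend}
There is an isomorphism $\psi\mapsto v$ from $\m^2\cap\ker T_h$ onto $\B(F)$, where $v$ is normalized by $v(0)=\rho(0)=0$. If $\psi\in\m^n$, then the components of $\rho$ lie in $\m^{n-1}$, those of $v$ lie in $\m^n$, and
\begin{equation}\label{eq:dec}
 v=F'_w+dF(X),\qquad w:=v\cdot\boldsymbol n\in\m^n,
\end{equation}
for a formal vector field $X$ vanishing at the origin. The coefficients of $v$, $w$ and $X$ are polynomials over $\Q$ in those of $h$ and $\psi$. If $\psi$ converges, so do $\rho$ and $v$.
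\end{lemma}
\begin{proof}
The form $\rho\times dF$ is closed if and only if $\rho_x\times F_y=\rho_y\times F_x$.

Let $F=f_h$. The tangential part of this equation says that $d\rho\cdot P=0$, that is, $\rho=f_\psi$ with $\psi:=\rho\cdot P$. Both sides are then parallel to $P$, and the third component of their difference is $T_h\psi$. Set $U:=\rho\times P$ and $X:=(U_1-xU_3,\,U_2-yU_3)$. Then
\[
 w_x-v_1=v_x\cdot P=-F_x\cdot U=-(h_{xx}X_1+h_{xy}X_2),
\]
and similarly $w_y-v_2=-(h_{xy}X_1+h_{yy}X_2)$. These are the first two components of \eqref{eq:dec}. The third follows by taking the inner product with $P$.

Let $F=g_h$ and $\psi:=v_3$. The equation $dv=\rho\times dF$ gives
\[
 \rho_1=\psi_y,\qquad \rho_2=-\psi_x,\qquad d\rho_3=h_x\,d\psi_y-h_y\,d\psi_x .
\]
These conditions are also sufficient for closedness, and the last one is integrable if and only if $T_h\psi=0$. Here \eqref{eq:dec} holds with $X:=(v_1,v_2)$.

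In both cases $\rho$ is constant exactly when $\psi$ is affine. The other assertions follow from the formulas.
\end{proof}

\begin{lemma}\label{lem:vel}
If $F_t=F+t^rv+O(t^{r+1})$ is a formal isometric deformation, then $v$ is an infinitesimal bending.
\end{lemma}
\begin{proof}
We may assume $\nu_0=\nu$. If the first non-zero term of $\nu_t-\nu$ had order less than $r$ in $t$, it would be orthogonal to $F_x$, $F_y$ and $\nu$, which is impossible. So $\nu_t=\nu+t^r\mu+O(t^{r+1})$, and
\[
 dF\cdot dv=0,\qquad dv\cdot\nu+dF\cdot\mu=0,\qquad \nu\cdot\mu=0 .
\]
The form $\omega:=dv-(\nu\times\mu)\times dF$ is then orthogonal to $\nu$, and the symmetric product $dF\cdot\omega$ vanishes. Hence $\omega=a\,\nu\times dF$ with $a$ in the fraction field of $R$. The entries of $a\,dF=-\nu\times\omega$ lie in $R$, and those of $dF$ have no common factor by Lemma~\ref{lem:prim}. Since $R$ is factorial, $a\in R$. Thus $\rho:=\nu\times\mu+a\nu$ is the required rotation field.
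\end{proof}

We shall use the linear compactness of $R$: a decreasing sequence of non-empty closed affine subspaces has a common point. It has the following consequences. If a subspace $V$ contains a power of $\m$, then $T_hV$ is closed, and its codimension is the supremum of the codimensions of its images in the spaces $R/\m^M$. Also, a jet extends to an element of $\ker T_h$ if it extends to a solution modulo $\m^M$ for every $M$. Therefore the dimensions of $\m^n\cap\ker T_h$ and $\coker T_h$ can be computed over any field containing the coefficients of $h$.

Now let $h=h_0\circ\phi$ be very general, and let $K\subset\R$ be the field generated over $K_0$ by the coefficients of $\phi$. A derivation of $K$ acts on $K[[x,y]]$ coefficientwise, and commutes with $\partial_x$ and $\partial_y$. Fix $n_0$ such that $\m^{n_0}\subset\m\cdot(h_x,h_y)$.

\begin{lemma}\label{lem:gen}
A very general $h$ has the following properties.
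\begin{enumerate}
\item Consider a matrix whose entries are polynomials over $\Q$ in the coefficients of a germ. Its rank at $h$ is at least its rank at any coefficientwise limit of germs which are right equivalent to $h_0$ over $\C$.
\item For every $w\in\m^{n_0}$ with coefficients in $K$, there is a derivation $\dd$ of $K$ over $K_0$ such that $\dd h=w$. In particular, the coefficients of $h$ of degree at least $n_0$ are algebraically independent.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A minor at $h$ is a polynomial over $K_0$ in the coefficients of $\phi$. If it vanishes, it vanishes for every complex $\phi$, and hence at the limits.

(2) We have $\dd h=((h_0)_x\circ\phi)\,\dd\phi_1+((h_0)_y\circ\phi)\,\dd\phi_2$, and the two factors in parentheses generate $(h_x,h_y)$. A derivation can be prescribed arbitrarily on a transcendence basis, so $\dd\phi_1,\dd\phi_2\in\m$ are arbitrary.
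\end{proof}

\section{Proof of the main results}

We begin with three models, one for each of the series $A$, $D$ and $E$.

\begin{proposition}\label{prop:models}
Let $h_*$ be one of
\[
 h_A:=x^2,\qquad h_D:=x^2y+x^3y^3,\qquad
 h_E:=\frac{x^3}{6}-\frac{y^5}{20}+x^2y^7+x^4y^4 .
\]
Then $T_*:=T_{h_*}$ has a finite dimensional cokernel and an infinite dimensional kernel.
\end{proposition}
\begin{proof}
For $h_A$ we have $T_*=2\partial_y^2$, and the assertion is clear.

For $h_D$, formula \eqref{eq:mon} gives
\begin{align*}
 T_*(x^iy^{j+1})&=2(j+1)(j-2i)\,x^iy^j+c_{3,3}(i,j+1)\,x^{i+1}y^{j+2},\\
 T_*(x^iy^{2i+1})&=-6i(i+2)\,x^{i+1}y^{2i+2}.
\end{align*}
The two monomials on the right of the first line have the same value of $j-2i$. Iterating, we see that $T_*(yR)$ contains every series in which $1$ and $xy^2$ do not occur. Since $yR$ has infinite codimension in $R$, the assertion follows.

For $h_E$, we use the weights $(5,3)$ and write $R_n$ for the polynomials of weighted degree $n$. We have
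\[
 T_*=T_0+T_{2,7}+T_{4,4},\qquad T_0:=x\,\partial_y^2-y^3\partial_x^2 ,
\]
and the three summands shift degrees by $-1$, $15$ and $16$. For $i\ge-1$ and $j\ge-3$, define positive numbers
\begin{equation}\label{eq:gamma}
 \gamma_i:=9^{i/3}\,\Gamma\Bigl(\frac{i+3}3\Bigr)\Gamma\Bigl(\frac{i+2}3\Bigr),\qquad
 \theta_j:=25^{j/5}\,\Gamma\Bigl(\frac{j+5}5\Bigr)\Gamma\Bigl(\frac{j+4}5\Bigr).
\end{equation}
They satisfy $\gamma_i=i(i-1)\gamma_{i-3}$ and $\theta_j=j(j-1)\theta_{j-5}$ for $i,j\ge2$. Consider the two monomial bases
\[
 e_{i,j}:=\frac{x^iy^j}{\gamma_i\theta_j}\quad(i,j\ge0),\qquad
 e'_{i,j}:=\frac{x^{i+1}y^{j+3}}{\gamma_i\theta_j}\quad(i\ge-1,\ j\ge-3),
\]
and put $e'_{i,j}:=0$ for other indices. Then
\[
 T_0e_{i,j}=e'_{i,j-5}-e'_{i-3,j}.
\]
For large $n$, a basis of $R_n$ is $e_{i_0+3k,\,j_0+5(m-k)}$ $(0\le k\le m)$, where $0\le i_0\le2$ and $0\le j_0\le4$ are determined by $n$ modulo $15$. Thus $T_0:R_n\to R_{n-1}$ is a difference operator along a path. Its target has one basis vector for each of the $m$ pairs of neighbors, one more if $i_0=2$, and one more if $j_0\ge2$. With congruences taken modulo $15$, there are three cases.
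\begin{itemize}
\item If $n\equiv0,3,5,8$, then $T_0$ is onto, and its kernel is spanned by $\kappa_n:=\sum_{5i+3j=n}e_{i,j}$.
\item If $n\equiv1,4,7$, then the image of $T_0$ is the kernel of the functional $\sigma$ which takes the value $1$ on each $e'_{i,j}$.
\item Otherwise $T_0$ is bijective.
\end{itemize}
By \eqref{eq:mon},
\begin{equation}\label{eq:S}
 \sigma(T_{a,b}\kappa_n)=S_{a,b}(n):=
 \sum_{5i+3j=n}c_{a,b}(i,j)\,\frac{\gamma_{i+a-3}\,\theta_{j+b-5}}{\gamma_i\,\theta_j}.
\end{equation}
The lemma in the appendix shows that $S_{2,7}(n)$ and $S_{4,4}(n)$ are positive for large $n$.

We claim that, for large $M$, every element of $R_M$ is congruent modulo $\F^{M+1}$ to $T_*u$, where $u$ is the sum of an element of $R_{M+1}$ and a multiple of the element $u_M$ defined as follows.
\begin{itemize}
\item If $M\not\equiv0,3,6$, then $R_M=T_0R_{M+1}$, and we take $u_M:=0$.
\item If $M\equiv0,3$, take $u_M:=\kappa_{M-15}$. Then $T_*u_M$ is congruent to $T_{2,7}\kappa_{M-15}$ modulo $\F^{M+1}$.
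\item If $M\equiv6$, then $T_0:R_M\to R_{M-1}$ is onto. Choose $u'\in R_M$ with $T_0u'=T_{2,7}\kappa_{M-16}$, and take $u_M:=\kappa_{M-16}-u'$. Then $T_*u_M$ is congruent to $T_{4,4}\kappa_{M-16}$ modulo $\F^{M+1}$.
\end{itemize}
In the last two cases $\sigma$ does not vanish on the resulting element of $R_M$. This proves the claim. Iterating it, we get $\F^M\subset T_*R$ for large $M$, so the cokernel is finite dimensional.

Finally let $n\equiv8$ be large. Then $T_*\kappa_n\in\F^{n+15}$. For $M\ge n+15$, each non-zero $u_M$ has order at least $n-1$ and congruent to $0$, $3$ or $5$, hence greater than $n$. So $T_*\kappa_n=T_*u$ for some $u\in\F^{n+1}$, and $\kappa_n-u$ is an element of the kernel of order exactly $n$.
\end{proof}

\begin{proposition}\label{prop:simple}
If $h$ is very general of simple type, then $\ker T_h$ is infinite dimensional.
\end{proposition}
\begin{proof}
For $\varepsilon\ne0$, the germs
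\[
 h_A+\varepsilon y^{k+1},\quad h_D+\varepsilon y^{k-1},\quad
 h_E+\varepsilon y^4,\quad h_E+\varepsilon xy^3,\quad h_E
\]
are of type $A_k$, $D_k$, $E_6$, $E_7$, $E_8$ by Fact~\ref{fact:arnold}. So one of the models $h_*$ is a limit of germs which are right equivalent to $h_0$ over $\C$. Set $c:=\dim\coker T_*$.

Let $\ell$ be given. Choose $\ell$ elements of $\ker T_*$ with rational coefficients which are independent modulo some $\m^n$. Let $V\supset\m^n$ be a complement to their span, defined over $\Q$. Then $V$ has codimension $\ell$ and $T_*V=T_*R$. For each $M$, the map $T_*:V\to R/\m^M$ is given by a finite matrix, and its cokernel has dimension at most $c$. By Lemma~\ref{lem:gen}~(1), the same holds for $T_h$. Hence $T_hV$ has codimension at most $c$. The exact sequence
\[
 \ker T_h\longrightarrow R/V\stackrel{T_h}{\longrightarrow}R/T_hV
\]
gives $\dim\ker T_h\ge\ell-c$.
\end{proof}

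The next assertion integrates infinitesimal bendings without any study of obstructions.

\begin{proposition}\label{prop:int}
Let $h$ be very general, and let $n\ge\max(n_0,2)$. Let $v_1,\dots,v_\ell$ be the bendings which correspond to elements of $\m^n\cap\ker T_h$ with coefficients in $K$. Then $F$ has a formal isometric deformation with velocities $v_1,\dots,v_\ell$ which keeps the $(n-1)$-jet fixed.
\end{proposition}
\begin{proof}
Write $v_i=F'_{w_i}+dF(X_i)$ as in \eqref{eq:dec}. By Lemma~\ref{lem:gen}~(2), there is a derivation $\dd_i$ of $K$ with $\dd_ih=w_i$. Then $\DD_i:=\dd_i+X_i$ is a derivation of $K[[x,y]]$, and
\[
 \DD_iF=F'_{w_i}+dF(X_i)=v_i .
\]
Extend $\DD_i$ to covariant tensors, letting $\dd_i$ act on the coefficients and $X_i$ act as the Lie derivative. The extension commutes with $d$. Hence
\[
 \DD_i(dF\cdot dF)=2\,dF\cdot dv_i=0 .
\]
The operator $\Phi:=\exp(t_1\DD_1)\cdots\exp(t_\ell\DD_\ell)$ takes values in formal series in $t$. It is multiplicative and commutes with $d$. Therefore $F_t:=\Phi F$ satisfies
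\[
 dF_t\cdot dF_t=\Phi(dF\cdot dF)=dF\cdot dF,\qquad dF_t\cdot\Phi\boldsymbol n=0 .
\]
Normalizing $\Phi\boldsymbol n$ gives $\nu_t$. Since $X_i(0)=0$, each $\DD_i$ preserves $\m^n$. The components of $\DD_iF$ lie in $\m^n$, so $F_t\equiv F$ modulo $\m^n$.
\end{proof}

For the non-simple case we use the following fact (cf.\ \cite[Chapter~3]{Bj}):

\begin{fact}\label{fact:hol}
Let $\D$ be the ring of differential operators with coefficients in $K[[x,y]]$. A finitely generated $\D$-module whose characteristic variety has dimension at most $2$ has finite length.
\end{fact}

\begin{proposition}\label{prop:key}
Let $h$ be very general with $\Delta_h(0)=0$. If $\m^2\cap\ker T_h\ne0$, then $\coker T_h$ is finite dimensional.
\end{proposition}
\begin{proof}
We work with $R=K[[x,y]]$. Take $0\ne\kappa\in\m^2\cap\ker T_h$. Applying a derivation $\dd$ of $K$ to $T_h\kappa=0$, we get $T_\kappa(\dd h)=-T_h(\dd\kappa)$. By Lemma~\ref{lem:gen}~(2),
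\[
 T_\kappa(\m^{n_0})\subset T_hR .
\]
So it suffices to show that the closed subspace $W:=T_hR+T_\kappa R$ has finite codimension.

First, $s_h$ is irreducible in $R[\xi,\eta]$. It has no non-unit factor in $R$, by Lemma~\ref{lem:prim}. If it were a product of two linear forms, we would have $-\Delta_h=r^2$ with $0\ne r\in\m$. Applying $\dd$ gives $T_h(\dd h)=-2r\,\dd r$. So a prime factor $\pi$ of $r$ divides every element of $T_h(\m^{n_0})$. For $L=ax+by$ and $n\ge\max(n_0,2)$ we have
\[
 T_h(L^n)=n(n-1)L^{n-2}s_h(a,b).
\]
Choosing three pairwise non-proportional forms $L$ not divisible by $\pi$, we find that $\pi$ divides $h_{xx}$, $h_{xy}$ and $h_{yy}$. This contradicts Lemma~\ref{lem:prim}.

Second, $s_h$ does not divide $s_\kappa$. Indeed, if $s_\kappa=a\,s_h$, then $0=T_h\kappa=2a\Delta_h$. So $a=0$, and $\kappa$ is affine, which is excluded.

Thus $s_h$ and $s_\kappa$ are coprime. The characteristic variety of
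\[
 \mathcal M:=\D/(\D T_h+\D T_\kappa)
\]
lies in their common zero set, which has dimension at most $2$. By Fact~\ref{fact:hol}, $\mathcal M$ has finite length.

The continuous dual of $R$ is the $\D$-module $\mathcal E=K[\partial_x,\partial_y]\delta$ of distributions supported at the origin. It is simple, and its endomorphisms are scalars. Since $T_h$ and $T_\kappa$ are self-adjoint, the annihilator of $W$ in $\mathcal E$ is $\operatorname{Hom}_{\D}(\mathcal M,\mathcal E)$. Its dimension is at most the length of $\mathcal M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) By Proposition~\ref{prop:simple}, $\m^n\cap\ker T_h$ is infinite dimensional over $K$ for every $n$. Take $n>\max(N,n_0,1)$ and choose $\ell$ independent elements. They remain independent over $\R$. The assertion follows from Lemma~\ref{lem:bend} and Proposition~\ref{prop:int}.

(2) By Fact~\ref{fact:arnold}, after a linear change of variables, either $h\in\F^4$ for the weights $(1,1)$, or $h\in\F^6$ for the weights $(2,1)$. In both cases $T_h(\F^n)\subset\F^n$ by \eqref{eq:shift}. So $T_h$ induces an endomorphism of the finite dimensional space $R/\F^n$, whose kernel and cokernel have the same dimension. Any finite dimensional subspace of $\ker T_h$ injects into this kernel for large $n$. Hence
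\[
 \dim\ker T_h\le\dim\coker T_h .
\]
By Proposition~\ref{prop:key}, either the right-hand side is finite or $\m^2\cap\ker T_h=0$. In both cases $\B(F)$ is finite dimensional.

The space of all infinitesimal bendings is then finite dimensional too. Choose $N$ so that none of its non-zero elements has vanishing $N$-jet. If $F_t$ keeps the $N$-jet fixed and is not constant, the first non-zero coefficient of $F_t-F$ is such an element by Lemma~\ref{lem:vel}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
We may assume that the quartic part of $h$ is divisible by $x^3$. For the weights $(4,3)$ we then have $h\in\F^{15}$, so $T_h(\F^n)\subset\F^{n+1}$. The induced map $R/\F^n\to R/\F^{n+1}$ has a cokernel of dimension at least $\dim\F^n/\F^{n+1}$, which is unbounded. So $\coker T_h$ is infinite dimensional, and $\B(F)=0$ by Proposition~\ref{prop:key}.

By Lemma~\ref{lem:vel}, the first non-zero coefficient of $F_t-F$ is an infinitesimal rigid motion. Removing these coefficients successively, we obtain $F_t=A_tF+b_t$ with a formal family of rigid motions. Here $b_t=F_t(0)$, and the rotation $A_t$ is determined by its values on two independent Taylor coefficients of $F$. So $A_t$ and $b_t$ converge if $F_t$ is real analytic.
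\end{proof}

We close this section with an example on the border.

\begin{proposition}\label{prop:X9}
Let $h$ be very general of type $h_0=x^4+\lambda x^2y^2+y^4$, where $\lambda$ is transcendental. Then $\dim\B(F)=1$, and $F$ has a non-trivial formal isometric deformation.
\end{proposition}
\begin{proof}
After a linear change, the $4$-jet of $h$ is $h_0$. On forms of degree $n\ge2$ we have $T_{h_0}=\lambda T_{2,2}+T_{4,0}+T_{0,4}$. Put $u:=i-j$. The operator $T_{2,2}$ is diagonal with eigenvalues $c_{2,2}(i,j)=3u^2-n(n+2)$, and the other two operators change $u$ by $\pm4$.

If no eigenvalue vanishes, then $\det T_{h_0}$ is a non-zero polynomial in $\lambda$. Otherwise exactly two vanish, at $\pm u$, and either $(n,u)=(6,4)$ or $u>4$. The neighboring eigenvalues are $24(2\pm u)$. As $\lambda\to\infty$, the Schur complement of $T_{h_0}$ on these two monomials is $\lambda^{-1}C+O(\lambda^{-2})$. For $i>j$, both diagonal entries of $C$ are
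\[
 6\left(\frac{i(i-1)(j+1)(j+2)}{u-2}-\frac{j(j-1)(i+1)(i+2)}{u+2}\right)>0,
\]
and $C$ is diagonal if $u>4$. So $T_{h_0}$ is bijective for $n\ne6$, and its kernel has dimension at most one for $n=6$. By \eqref{eq:mon}, that kernel contains $x^5y-xy^5$.

It follows that $\m^2\cap\ker T_h$ is spanned by one element, of order $6$. Since $\m^5\subset(h_x,h_y)$, Proposition~\ref{prop:int} applies with $n_0=6$.
\end{proof}

\section{Real analytic isometric pairs}

If $v$ is a convergent infinitesimal bending of an analytic surface, then adding and subtracting $v$ gives two isometric surfaces. This device is classical (cf.\ \cite{E}). To use it, we approximate formal solutions $(h,\psi)$ of $T_h\psi=0$ by convergent ones, allowing both functions to vary.

Let $\Omega=\{\varrho<0\}\subset\C^2$ be a smooth bounded strictly convex domain. Denote by $\Oh^s$ the Hilbert space of holomorphic functions on $\Omega$ with boundary values in $H^s(\partial\Omega)$. Polynomials are dense in $\Oh^s$, and $\Oh^2$ is an algebra.

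\begin{fact}[Boutet de Monvel \cite{BdM}]\label{fact:BdM}
Let $Q_1,Q_2$ be second order holomorphic differential operators with polynomial coefficients. Suppose that their principal symbols have no common zero of the form $(z,\partial\varrho(z))$ with $z\in\partial\Omega$. Then $(Q_1,Q_2):\Oh^4\oplus\Oh^4\to\Oh^2$ has closed range of finite codimension.
\end{fact}

Indeed, $Q_1$ and $Q_2$ are Toeplitz operators in the sense of \cite{BdM}, and $Q_1Q_1^*+Q_2Q_2^*$ is an elliptic Toeplitz operator, hence a Fredholm operator.

\begin{proposition}\label{prop:approx}
Let $h,\psi\in\R[[x,y]]$ satisfy $T_h\psi=0$. Let $\hat h,\hat\psi$ be their initial forms for some weights $(p,q)$, and suppose that $s_{\hat h}$ and $s_{\hat\psi}$ are coprime in $\C[x,y,\xi,\eta]$. Then for every $M$ there are convergent real series $\tilde h,\tilde\psi$ with the same $M$-jets as $h,\psi$ such that $T_{\tilde h}\tilde\psi=0$.
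\end{proposition}
\begin{proof}
The common zero set $Z\subset\C^2\times\C P^1$ of the two symbols has complex dimension at most one. Let $\Omega$ be a generic small perturbation of the unit ball among domains invariant under complex conjugation. Then the conormals of $\partial\Omega$ miss $Z$, by transversality. At non-real points they form a $3$-manifold in a $6$-manifold, while $Z$ has real dimension at most $2$. At real points they form a curve in $\R^2\times\R P^1$, where $Z$ has dimension at most $1$.

By Fact~\ref{fact:BdM}, the operator
\[
 L(a,b):=T_{\hat\psi}a+T_{\hat h}b
\]
from $\Oh^4\oplus\Oh^4$ to $\Oh^2$ has closed range of finite codimension. Let $d,d'$ be the degrees of $\hat h,\hat\psi$, and put $e:=d+d'-2(p+q)$. Since $L$ is homogeneous and Taylor coefficients are continuous functionals, the range contains all homogeneous polynomials of sufficiently high degree. By density, it contains $\F^{n+e}\cap\Oh^2$ for large $n$. Discarding the terms of low degree in a preimage, we see that $L$ maps
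\[
 \mathcal X:=(\F^{n+d}\cap\Oh^4)\oplus(\F^{n+d'}\cap\Oh^4)
 \quad\text{onto}\quad
 \mathcal Y:=\F^{n+e}\cap\Oh^2 .
\]
Here we may, and do, restrict to functions with real Taylor coefficients, because $\Omega$ is invariant under conjugation.

Truncate $h$ below degree $n+d$, substitute $(r^px,r^qy)$ for $(x,y)$, and divide by $r^d$. Call the result $h^r$. Define $\psi^r$ in the same way, using $d'$. These are polynomials in $r,x,y$, with $h^0=\hat h$ and $\psi^0=\hat\psi$. Since $T_h\psi=0$, the formula
\[
 \Psi(r,a,b):=T_{h^r+a}(\psi^r+b)
\]
defines a polynomial map $\R\times\mathcal X\to\mathcal Y$. It vanishes at the origin, where its derivative in $(a,b)$ is the surjection $L$. By the implicit function theorem, $\Psi(r,a,b)=0$ has a solution for some $r>0$. Undoing the scaling gives $\tilde h$ and $\tilde\psi$. They have the required jets if $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
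We may assume $N\ge n_0+4$. By Proposition~\ref{prop:simple}, $\m^{N+1}\cap\ker T_h$ is infinite dimensional. If $w=0$ in \eqref{eq:dec}, then $X$ is a Killing field of $dF\cdot dF$, and such fields form a space of dimension at most three. So we can choose $\psi\in\m^{N+1}\cap\ker T_h$ with $w\ne0$.

By Fact~\ref{fact:arnold}, in suitable real linear coordinates the initial form of $h$ is as follows:
\[
\begin{array}{llll}
 \text{type}&(p,q)&\hat h&\Delta_{\hat h}\\ \hline
 D_4&(1,1)&x^2y\pm y^3&\pm12y^2-4x^2\\
 D_5&(3,2)&x^2y+\beta y^4&24\beta y^3-4x^2\\
 D_k\ (k\ge6)&(2,1)&x^2y+\alpha xy^3+\beta y^5&(40\beta-9\alpha^2)y^4-4x^2\\
 E_6&(4,3)&x^3+\beta y^4&72\beta xy^2\\
 E_7&(3,2)&x^3+\beta xy^3&9\beta y(4x^2-\beta y^3)\\
 E_8&(5,3)&x^3+\beta y^5&120\beta xy^3
\end{array}
\]
Here $\beta\ne0$, except possibly in the third row. In that row, normalize $h_0$ by a linear change over $K_0$, and absorb the linear part of $\phi$ into the coordinates. Then $\hat h$ arises from the initial form of $h_0$ by a substitution $x\mapsto x+cy^2$, with $c$ transcendental over $K_0$. The substitution adds $4\alpha c+4c^2$ to $40\beta-9\alpha^2$, so this quantity is not zero for $h$.

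In every row, $\Delta_{\hat h}$ is not a square in $\C[x,y]$, and the second derivatives of $\hat h$ have no common factor. So $s_{\hat h}$ is irreducible. Since $T_{\hat h}\hat\psi=0$ and $\hat\psi$ is not affine, $s_{\hat h}$ does not divide $s_{\hat\psi}$, as in the proof of Proposition~\ref{prop:key}. Hence Proposition~\ref{prop:approx} applies.

We obtain an analytic surface $\tilde F=f_{\tilde h}$ (resp.\ $g_{\tilde h}$) with a convergent infinitesimal bending $\tilde v$. Taking $M$ large, we may assume that $\tilde h\equiv h$ modulo $\m^{N+2}$, that $\tilde\psi\in\m^{N+1}$, and that the function $\tilde w$ in \eqref{eq:dec} is not zero. Set
\[
 F^\varepsilon:=\tilde F+\varepsilon\tilde v .
\]
Each $F^\varepsilon$ has the same $N$-jet as $F$. Its first fundamental form is $d\tilde F\cdot d\tilde F+\varepsilon^2d\tilde v\cdot d\tilde v$, which is even in $\varepsilon$. We have $dF^\varepsilon=A_\varepsilon\,d\tilde F$, where $A_\varepsilon z:=z+\varepsilon\tilde\rho\times z$. So $(A_\varepsilon^T)^{-1}\tilde{\boldsymbol n}$ is an analytic normal field, and it agrees with $\tilde{\boldsymbol n}$ modulo $\m^N$. Hence $F^\varepsilon$ is a front with regular Gauss map (resp.\ an immersion).

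Let $h^\varepsilon$ be the support function (resp.\ height function) of $F^\varepsilon$. It has the same $N$-jet as $h$, and its derivative at $\varepsilon=0$ is $\tilde w$. Thus $h^\varepsilon\ne h^{-\varepsilon}$ for small $\varepsilon\ne0$.

A congruence between $F^\varepsilon$ and $F^{-\varepsilon}$ preserves the normal line at the origin. It therefore gives $h^{-\varepsilon}=\pm h^\varepsilon\circ B$ with $B\in O(2)$, and the pair $(\pm,B)$ fixes the $N$-jet of $h$. Consider the pairs of forms of degrees $N-1$ and $N$ which are fixed by some non-trivial element of $\{\pm1\}\times O(2)$. They form a semi-algebraic set over $\Q$ with empty interior. By Lemma~\ref{lem:gen}~(2), the corresponding terms of $h$ lie outside this set. So $(\pm,B)$ is trivial, and $h^\varepsilon=h^{-\varepsilon}$, a contradiction. Hence $F^\pm:=F^{\pm\varepsilon}$ have the required properties.
\end{proof}

\section*{Appendix}

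We prove the estimate used in Proposition~\ref{prop:models}.

\begin{lemma*}
Let $(a,b)$ be $(2,7)$ or $(4,4)$. Then the sum $S_{a,b}(n)$ in \eqref{eq:S} is positive for all sufficiently large $n$.
\end{lemma*}
\begin{proof}
Set $\alpha:=2a/3-1$ and $\beta:=2b/5-1$. Both are positive. By \eqref{eq:gamma} and Stirling's formula,
\[
 \frac{\gamma_{i+a-3}}{\gamma_i}\sim i^{\alpha-1}\quad(i\to\infty),\qquad
 \frac{\theta_{j+b-5}}{\theta_j}\sim j^{\beta-1}\quad(j\to\infty).
\]
For all $i,j\ge0$, these ratios are bounded by constant multiples of $(1+i)^{\alpha-1}$ and $(1+j)^{\beta-1}$.

Write $i=n\tau/5$ and $j=n(1-\tau)/3$. The values of $\tau$ in the sum have spacing $15/n$. By the bounds above, the terms with $\tau<\epsilon$ or $\tau>1-\epsilon$ contribute $O(\epsilon^\alpha+\epsilon^\beta)\,n^{\alpha+\beta+1}$ for large $n$. The other terms form a Riemann sum. Hence $n^{-(\alpha+\beta+1)}S_{a,b}(n)$ converges to a positive multiple of
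\[
 \int_0^1\tau^{\alpha-1}(1-\tau)^{\beta-1}
 \bigl(25a(a-1)(1-\tau)^2-30ab\,\tau(1-\tau)+9b(b-1)\tau^2\bigr)\,d\tau .
\]
This integral is the product of the positive number $\Gamma(\alpha)\Gamma(\beta)/\Gamma(\alpha+\beta+2)$ and
\[
 25a(a-1)\beta(\beta+1)-30ab\,\alpha\beta+9b(b-1)\alpha(\alpha+1)=2ab\,(3a+b-7).
\]
The last factor is $6$ for $(2,7)$ and $9$ for $(4,4)$.
\end{proof}

\end{document}
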